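\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\rd}{\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\be}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\dBL}{d_{\sf BL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title[Optimal discretization of VEs on DGMs]{Optimal Discretization of Vlasov Equations on Digraph Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

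\begin{abstract}
Kuehn and Xu approximated the solution of a \emph{Vlasov equation} (VE) on a \emph{digraph measure} (DGM) by ODE systems on finite digraphs, assuming continuity in the vertex variable. They gave no rate and left the discontinuous case open. We remove the continuity assumption and determine the optimal rates. We show that (i) their approximation exists, in the same uniform metric, for all bounded measurable DGMs and initial data; (ii) the best worst-case error of an $N$-node network, uniformly over the vertices, is of order $1/\log N$; and (iii) the best worst-case error for the mean field limit is
\[
\exp\Bigl(-(1+o(1))\sqrt{q\log N\log\log N}\Bigr),\qquad q=\tfrac32+\max\bigl\{\sigma,\tfrac1{d+1}\bigr\}.
\]
Here $d\ge1$ is the dimension of the phase space and $\sigma\in[0,1]$ is the H\"older exponent in time of the interaction. The lower bound in (iii) is attained along a subsequence by a single continuous DGM. Hence even continuous DGMs admit no algebraic rate in general.
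\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large networks of coupled dynamical systems are often studied through a limit equation, which is in turn simulated by a finite network. A standard example is the Kuramoto model
\begin{equation}\label{kuramoto}
\dot\phi_i=\omega_i+\sum_{j=1}^Nw_{ij}\sin(\phi_j-\phi_i),\qquad i=1,\dots,N.
\end{equation}
When $w_{ij}=1/N$, the \emph{mean field limit} (MFL) of $\frac1N\sum_i\delta_{\phi_i(t)}$ solves a Vlasov equation (VE), and $N$ well-placed particles reproduce it up to a negative power of $N$. For heterogeneous networks that need not be dense, Kuehn and Xu \cite{KX22} replaced the matrix $(w_{ij})$ by a \emph{digraph measure} (DGM). This is a bounded family $(\eta_x)_{x\in X}$ of positive measures on a vertex space $X$, where $\eta_x$ describes the inputs of the vertex $x$. Two questions arise. Is every VE on a DGM a limit of finite networks? If so, how large must these networks be? We answer both.

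\subsection{Brief review of discretizations of VEs on graph limits}
The classical theory goes back to Dobrushin \cite{D79} and Neunzert \cite{N84}. It was extended to graphons in \cite{KM18} and to a class of graphops in \cite{GK22}. The main result of \cite{KX22}, Theorem~C there, discretizes the VE on a DGM, uniformly over the vertices. It assumes that the DGM, the initial density and the vertex dynamics are continuous in $x$, and it gives an iterated limit without a rate. The authors note that finitely many discontinuities of the DGM are harmless. They pose the general case as an open problem and suggest that it may call for a weaker topology \cite[Section~7]{KX22}. Later work treats continuous hypergraph measures \cite{KX25}, and stochastic systems whose matrices are assumed to converge to a DGM and to satisfy a mean square bound on their rows \cite{KP26,YLLW26}.

Algebraic rates are known when the graph limit is an integral kernel with some regularity; see \cite{PT22,M26} and the references there. Jabin, Poyato and Soler \cite{JPS25} need no regularity and work in the opposite direction. From a sequence of networks with bounded row and column sums and vanishing weights, they extract a subsequence whose MFL is described by a VE on an extended graphon. See also \cite{Z24} for dense graphs.

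\subsection{Contribution and main challenges}
We first solve the open problem of \cite{KX22} in the original topology. The obstacle is that, without continuity, the solution is not stable under uniform convergence of the DGM (Example~\ref{ex-unstable}). We therefore group the vertices by their dynamics as well as by their position.

Our main contribution is the optimal rate for the MFL, including the constant in the exponent. A DGM may be tree-like. The inputs of a node then need inputs of their own, and so on. We prove that this recursion cannot be avoided. The difficulty is that a competing network may choose its edges, weights and initial states freely. It may reuse nodes, and it may arrange for errors to cancel.

\subsection{Comparison with works in the literature}
\begin{enumerate}
\item[$\bullet$] In contrast to \cite{KX22}, we assume neither continuity in $x$ nor absolute continuity of the initial data. The two rate theorems need no topology on $X$.
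\item[$\bullet$] In contrast to \cite{JPS25}, the limit equation is prescribed, no column bound is imposed, and the results are quantitative. The two sets of results are complementary.
\item[$\bullet$] The rates in \cite{PT22,M26} concern given schemes and depend on the regularity of a kernel. Our upper bounds hold for every DGM, and our lower bounds hold against every network with nonnegative weights and bounded row sums. We know of no earlier bounds of either kind.
\end{enumerate}

\section{Overview of the main results}\label{sect-overview}

\subsection{Summary of main results}
\subsubsection*{Assumptions}
Fix $d,r\in\N$, $T,L,R>0$, $M\ge1$ and $\sigma\in[0,1]$. Let $\cT=[0,T]$, and let $Y\subseteq\R^d$ be the closed ball of radius $R$ about $0$. A \emph{system} is a tuple $\cS=(X,\mu_X,g,h,\eta,\nu_0)$ with the following properties.

\smallskip\noindent$\mathbf{(A1)}$ $(X,\mu_X)$ is a probability space.

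\smallskip\noindent$\mathbf{(A2)}$ For $1\le\ell\le r$, the map $g_\ell\colon\cT\times\R^d\times\R^d\to\R^d$ is Borel and $L$-Lipschitz in each of its last two variables, and $|g_\ell(t,0,0)|\le L$. If $\sigma>0$, then also $|g_\ell(t,\psi,\phi)-g_\ell(s,\psi,\phi)|\le L|t-s|^\sigma$.

\smallskip\noindent$\mathbf{(A3)}$ The map $h\colon\cT\times X\times\R^d\to\R^d$ is measurable and $L$-Lipschitz in its last variable, and $|h(t,x,0)|\le L$.

\smallskip\noindent$\mathbf{(A4)}$ $\eta^\ell_x$ and $(\nu_0)_x$ are positive measures on $X$ and $Y$, respectively, that depend measurably on $x$. They satisfy $\sum_\ell\eta^\ell_x(X)\le M$, $(\nu_0)_x(Y)\le M$, and $\int_X(\nu_0)_x(Y)\,\rd\mu_X(x)=1$.

\smallskip
In \cite{KX22} the fields are only locally Lipschitz, but the solution stays in a compact invariant set. Cutting off $g$ and $h$ outside a neighbourhood of that set gives $\mathbf{(A2)}$--$\mathbf{(A3)}$ with $\sigma=0$ and does not change the solution. Networks are then run with the cut-off fields. Those built for Theorems~\ref{thA} and~\ref{thB} stay close to true characteristics, so for small errors they never meet the cut-off.

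\subsubsection*{Equation of characteristics}
The VE is
\begin{equation}\label{VE}
\begin{gathered}
\partial_t(\nu_t)_x+\operatorname{div}_\phi\bigl(V(t,x,\phi)(\nu_t)_x\bigr)=0,\qquad x\in X,\\
V(t,x,\phi)=h(t,x,\phi)+\sum_{\ell=1}^r\int_X\int_{\R^d}g_\ell(t,\psi,\phi)\,\rd(\nu_t)_y(\psi)\,\rd\eta^\ell_x(y).
\end{gathered}
\end{equation}
As in \cite{N84,KX22}, a solution is a measurable family $(\nu_t)_x$ with uniformly bounded support that equals the push-forward of $(\nu_0)_x$ under the flow of $\dot\phi=V(t,x,\phi)$. There is exactly one (Proposition~\ref{prop-char}). The MFL is $\bar\nu_t=\int_X(\nu_t)_x\,\rd\mu_X(x)$.

\subsubsection*{Discretization}
An \emph{$N$-network} for $\cS$ consists of locations $x_i\in X$, initial states $\varphi_i\in Y$, and weights $w^\ell_{ij}\ge0$ with $\sum_{\ell,j}w^\ell_{ij}\le M^2$, for $1\le i,j\le N$. It evolves by
\begin{equation}\label{network}
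\dot\phi_i=h(t,x_i,\phi_i)+\sum_{\ell=1}^r\sum_{j=1}^Nw^\ell_{ij}\,g_\ell(t,\phi_j,\phi_i),\qquad\phi_i(0)=\varphi_i.
\end{equation}
We write $\dBL$ for the bounded Lipschitz distance and put $d_\infty(\nu,\nu')=\sup_x\dBL(\nu_x,\nu'_x)$. Constants $c,C>0$ and all asymptotic notation depend only on $d,r,T,L,R,M,\sigma$.

The first theorem is the discretization of \cite{KX22} without any continuity assumption.

\begin{maintheorem}\label{thA}
Let $\cS$ be a system on a compact metric space $X$ with its Borel $\sigma$-algebra, and let $0<\ve<1$. There are a Borel partition $A_1,\dots,A_m$ of $X$ into sets of diameter at most $\ve$, points $x_i\in A_i$, an integer $n$, and step functions
\[
(\nu^\ve_0)_x=\frac{a_i}n\sum_{j=1}^n\delta_{\varphi_{ij}},\qquad
\eta^{\ell,\ve}_x=\frac{b_{\ell,i}}n\sum_{j=1}^n\delta_{y^\ell_{ij}}\qquad(x\in A_i)
\]
with the following property. Form the $mn$-network whose node $(i,j)$ has location $x_i$ and initial state $\varphi_{ij}$, and receives from node $(i',j')$ the weights $\eta^{\ell,\ve}_{x_i}(A_{i'})a_{i'}/n$. Put $(\nu^\ve_t)_x=\frac{a_i}n\sum_j\delta_{\phi_{ij}(t)}$ for $x\in A_i$. Then
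\[
\sum_{\ell=1}^rd_\infty(\eta^{\ell,\ve},\eta^\ell)+\sup_{t\in\cT}d_\infty(\nu^\ve_t,\nu_t)\le C\ve.
\]
\end{maintheorem}

To discuss optimal rates we admit all networks and all weighted empirical measures. Define
\begin{align*}
E^\infty_N(\cS)&=\inf_{N\text{-networks}}\ \sup_{x\in X}\ \inf_{p\in\R_+^N}\ \sup_{t\in\cT}\dBL\Bigl(\sum_ip_i\delta_{\phi_i(t)},(\nu_t)_x\Bigr),\\
\bar E_N(\cS)&=\inf_{N\text{-networks}}\ \inf_{p\in\R_+^N}\ \sup_{t\in\cT}\dBL\Bigl(\sum_ip_i\delta_{\phi_i(t)},\bar\nu_t\Bigr).
\end{align*}
Let $E_N^\infty$ and $\bar E_N$ be the suprema of these quantities over all systems.

\begin{maintheorem}\label{thB}
For all $N\ge2$ we have $c/\log N\le E^\infty_N\le C/\log N$.
\end{maintheorem}

\begin{maintheorem}\label{thC}
Let $q=\frac32+\max\{\sigma,\frac1{d+1}\}$.
\begin{enumerate}
\item[\textnormal{(i)}] As $N\to\infty$,
\begin{equation}\label{rate}
\bar E_N=\exp\Bigl(-(1+o(1))\sqrt{q\log N\log\log N}\Bigr).
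\end{equation}
The upper bound holds with the plain empirical measure, $p_i=1/N$.
\item[\textnormal{(ii)}] There is one system $\cS$, with $X\subseteq[0,1]$ compact and $g,h,\eta,\nu_0$ continuous, for which $\bar E_N(\cS)$ equals the right side of \eqref{rate} along a sequence $N\to\infty$.
\end{enumerate}
If $\sigma=1$, the lower bounds hold with the autonomous interaction $g_1=\frac L2|\psi+\phi|\,\be$, where $\be$ is the first basis vector of $\R^d$.
\end{maintheorem}

Thus $q=\frac32+\frac1{d+1}$ when no modulus of continuity in time is prescribed, as in \cite{KX22}. For autonomous interactions, $q=\frac52$ in every dimension. In both cases, accuracy $\ve$ costs
\[
N=\exp\Bigl(\frac{1+o(1)}{2q}\cdot\frac{\log^2(1/\ve)}{\log\log(1/\ve)}\Bigr)
\]
nodes in the worst case.

\subsection{Brief description of methods}
Theorems~\ref{thA} and~\ref{thB} rest on the compactness of the set of characteristics and on its metric entropy, which is classical \cite{KT59}. Grouping vertices by their behaviour is also the idea behind iterated degree measures \cite{GR22,AGL26}.

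For the upper bound in Theorem~\ref{thC} we unfold the DGM into a tree of depth $K$. An error made at depth $k$ reaches the root damped by about $K^{-k}$. The same factorial damping underlies multilevel Picard methods \cite{HKN21}. We show that $b$ well-chosen neighbours reproduce the input of a node up to $b^{-q}$. This combines the halving method of discrepancy theory (see \cite{RR22}) with exact matching of finitely many moments, as in \cite{HOL22}. Depth $k$ thus needs about $K^{(K-k)/q}$ branches, and the product of these numbers gives \eqref{rate}.

For the lower bound we use a nonnegative interaction, which makes the error of a node monotone outside one short time window. Errors then cannot cancel. Each vertex displays a label that other vertices cannot imitate, and a code that makes it hard to replace by its siblings. The codes come from random matrices of Kashin type \cite{K77}; compare the lower bounds for the approximate Carath\'eodory problem in \cite{MLVW15}.

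\subsection*{Outline of the paper}
Section~\ref{sect-prelim} collects three elementary tools, and Section~\ref{sect-VE} treats well-posedness and stability. Section~\ref{sect-approx} contains the quadrature and the extremal systems. Applications and open questions follow in Sections~\ref{sect-appl} and~\ref{sect-disc}. The main theorems are proved in Section~\ref{sect-proofs}, and the lemmas and propositions in the appendices.

\section{Preliminaries}\label{sect-prelim}

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell_1$-norm. The distance $\dBL(\nu,\nu')$ is the supremum of $\int f\,\rd(\nu-\nu')$ over all $f$ with $\|f\|_\infty+\operatorname{Lip}(f)\le1$. For an interval $B=[a,a+\rho]$, the \emph{bump} $\beta_B(t)$ equals $\sin^2(\pi(t-a)/\rho)$ on $B$ and $0$ elsewhere. Norms of functions of time are taken over $\cT$ unless stated otherwise.

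\subsection*{Convex combinations and matrices}
The following lemmas are proved in Appendix~\ref{app-prelim}.

\begin{lemma}\label{le-sparse}
Let $s>0$, and let $\mathcal F$ be a subset of the ball of radius $A$ in a Hilbert space. Suppose that for every $m\in\N$, some subspace of dimension at most $m$ is within $Am^{-s}$ of every element of $\mathcal F$. Then for every $b\in\N$, each point of the closed convex hull of $\mathcal F$ is within $C_sAb^{-s-1/2}$ of a convex combination of at most $b$ elements of $\mathcal F$.
\end{lemma}

\begin{lemma}\label{le-matrix}
If $m\ge Cn\log(2n)$, there is $P\in\{0,1\}^{m\times n}$ with $\frac1m|Pv|_1\ge|v|/128$ for all $v\in\R^n$.
\end{lemma}

\begin{lemma}\label{le-pick}
Let $\gamma,\phi_1,\dots,\phi_N$ be continuous curves bounded by $C$, and let $p\in\R_+^N$. If $\dBL(\sum_ip_i\delta_{\phi_i(t)},\delta_{\gamma(t)})\le\ve\le\frac12$ for all $t\in\cT$, then $\|\phi_i-\gamma\|_{L^1}\le C'\ve$ for some $i$.
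\end{lemma}

\section{Vlasov equation on the DGMs}\label{sect-VE}

Let $Z=X\times Y$, and define measures on $Z$ by $\rd\kappa^\ell_x(y,\psi)=\rd(\nu_0)_y(\psi)\,\rd\eta^\ell_x(y)$. Then $\sum_\ell\kappa^\ell_x(Z)\le M^2$. The characteristic $\gamma_z$ issued from $z=(x,\varphi)\in Z$ should satisfy
\begin{equation}\label{char}
\gamma_z(t)=\varphi+\int_0^t\Bigl(h(s,x,\gamma_z(s))+\sum_\ell\int_Zg_\ell(s,\gamma_{z'}(s),\gamma_z(s))\,\rd\kappa^\ell_x(z')\Bigr)\rd s.
\end{equation}

\begin{proposition}\label{prop-char}
Equation \eqref{char} has a unique bounded measurable solution. It is bounded by $C$ and $C$-Lipschitz in $(t,\varphi)$. The push-forward of $(\nu_0)_x$ under $\varphi\mapsto\gamma_{x,\varphi}(t)$ is the unique solution of \eqref{VE}. The trajectories of every network are also bounded by $C$ and $C$-Lipschitz.
\end{proposition}

Given a network, put $z_i=(x_i,\varphi_i)$ and $e_i=|\phi_i-\gamma_{z_i}|$. The \emph{defect} of node $i$ is
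\begin{equation}\label{defect}
D_i(t)=\sum_\ell\int_0^t\Bigl(\sum_jw^\ell_{ij}g_\ell(s,\gamma_{z_j},\gamma_{z_i})-\int_Zg_\ell(s,\gamma_{z'},\gamma_{z_i})\,\rd\kappa^\ell_{x_i}(z')\Bigr)\rd s.
\end{equation}

\begin{proposition}\label{prop-stab}
With $C_0=L(1+M^2)$, we have
\begin{equation}\label{stab}
e_i(t)\le|D_i(t)|+C_0\int_0^te_i+L\sum_{\ell,j}w^\ell_{ij}\int_0^te_j.
\end{equation}
In particular, $\max_i\|e_i\|_\infty\le C\max_i\|D_i\|_\infty$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app-VE}. The next example shows why we control defects instead of the distance between DGMs.

\begin{example}\label{ex-unstable}
Let $X=[0,1]$, $d=r=1$, $g_1=\psi$ and $h=0$. Let $(\nu_0)_0=\delta_0$, and $(\nu_0)_x=\delta_1$ for $x>0$. On the DGM $\eta_x\equiv\delta_0$ the solution is stationary. On the DGM $\eta_x\equiv\delta_{1/k}$ every particle moves with speed $\re^t$. Yet these DGMs converge to the first one in $d_\infty$.
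\end{example}

\section{Approximation of time-dependent solutions of the VE}\label{sect-approx}

\subsection{Approximation of the input of one node}

\begin{proposition}\label{prop-quad}
Let $z_i\in Z$ and $b\in\N$. There are at most $b$ points $z_j\in Z$, and weights $w^\ell_{ij}\ge0$ with sum at most $M^2$, for which the defect \eqref{defect} satisfies $\|D_i\|_{L^2}\le Cb^{-q}$.
\end{proposition}

The proof is given in Appendix~\ref{app-quad}. The next lemma, proved in Appendix~\ref{app-code}, is the reason why the exponent $q$ is sharp. From now on $K$ is a large integer and $\tau=T/(7K)$.

\begin{lemma}\label{le-code}
Let $I\subseteq\cT$ be an interval of length $\tau/2$, and let $n=p^{d+1}\le K^K$ with $p\in\N$. There are $C^1$ curves $\xi_1,\dots,\xi_n$ in $\R^d$ and a continuous function $G(t,\xi)\ge0$, all vanishing for $t\notin I$, with the following properties.
\begin{enumerate}
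\item[\textnormal{(i)}] $|\xi_y|\le CK^{-5}$ and $|\dot\xi_y|\le CK^{-2}$. The function $G$ is even in $\xi$, and $G(t,0)=0$. It is Lipschitz in $\xi$ and $\sigma$-H\"older in $t$, with constants at most $C/K$.
\item[\textnormal{(ii)}] For each $v\in\R^n$ there is a $C^1$ function $\chi$, supported in $I$ and with $|\chi|,|\dot\chi|\le1$, such that
\[
\sum_{y=1}^nv_y\int_I\chi(t)\bigl(|\xi_y(t)|+G(t,\xi_y(t))\bigr)\rd t\ge K^{-13}n^{-q}|v|_1.
\]
\item[\textnormal{(iii)}] If $\sigma=1$, then $G=0$. If $\sigma<1$, the support of $G(t,\cdot)$ and the points $\xi_y(t)$ with $\chi(t)\ne0$ lie in the annulus $K^{-2K}\le|\xi|\le K^{-4}$.
\end{enumerate}
\end{lemma}

\subsection{Systems that are hard to approximate}\label{subsect-hard}
We now define a system $\cS_K$.

\emph{Time windows.} For $0\le k\le K$, let
\[
J_k=[k\tau,T-k\tau],\qquad W_k=[(2K+3k)\tau,(2K+3k+1)\tau].
\]
Consecutive windows $W_k$ are $2\tau$ apart, and their $2\tau$-neighbourhoods lie in $J_K$. For $k<K$, let $\Omega_k$ be $J_{k+1}$ with the open $\tau$-neighbourhood of $W_{k+1}$ removed. It consists of two intervals and contains every window except $W_{k+1}$.

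\emph{The DGM.} Let $X$ be the tree of depth $K$, with root $o$, in which each vertex of depth $k-1$ has
\[
n_k=\bigl\lfloor K^{(K-k+1)/(q(d+1))}\bigr\rfloor^{d+1}
\]
children. Write $|x|$ for the depth of $x$ and $x|k$ for its ancestor at depth $k\le|x|$. Let $\eta^1_x$ be the uniform probability on the children of $x$, and $0$ if $x$ is a leaf. Let $\mu_X=\delta_o$ and $(\nu_0)_x=\delta_0$. For $\ell\ge2$ put $\eta^\ell=0$ and $g_\ell=0$; we write $w_{ij}=w^1_{ij}$.

\emph{Labels and codes.} Each vertex $y$ of depth $k$ receives a curve $\xi_y$ supported in $W_k$. Since $\#X<2^{K^3}$, we can give the vertices distinct nonzero labels $\iota(y)\in\{0,1\}^{K^3}$. Split the left half of $W_k$ into $K^3$ \emph{label blocks} of length $\rho=\tau/(2K^3)$. On the $b$-th block $B$, put $\xi_y=\rho^2\iota_b(y)\beta_B\,\be$. For $k\ge1$, apply Lemma~\ref{le-code} to the right half of $W_k$ with $n=n_k$. On that half, the children of any one vertex receive the $n_k$ curves of the lemma. We put $\xi_o=0$ on the right half of $W_0$.

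\emph{The dynamics.} Let $G$ be the sum of the $K$ functions supplied by Lemma~\ref{le-code}, and let $\lambda=L/2$. Put
\begin{gather*}
\Theta(t,\xi)=|\xi|+G(t,\xi),\qquad g_1(t,\psi,\phi)=\lambda\,\Theta(t,\psi+\phi)\,\be,\\
\gamma_x=(-1)^{|x|}\sum_{k=0}^{|x|}\xi_{x|k},\qquad f_x(t)=\lambda\int_X\Theta(t,\xi_y(t))\,\rd\eta^1_x(y),\\
h(t,x,\phi)=\dot\gamma_x(t)-f_x(t)\,\be.
\end{gather*}
For large $K$, assumptions $\mathbf{(A1)}$--$\mathbf{(A4)}$ hold, $g$ and $h$ are continuous, and $|h|\le CK^{-2}$. If $y$ is a child of $x$, then $\gamma_y+\gamma_x=\pm\xi_y$. Since $\Theta$ is even in $\xi$, the curve $\gamma_x$ is the characteristic issued from $(x,0)$. Hence $\bar\nu_t=\delta_{\gamma_o(t)}$.

Consider any network for $\cS_K$. The \emph{deviation} $u_i=\phi_i-\gamma_{x_i}$ of node $i$ satisfies
\begin{equation}\label{dev}
\dot u_i=\Bigl(\lambda\sum_jw_{ij}\Theta(t,\phi_j+\phi_i)-f_{x_i}(t)\Bigr)\be.
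\end{equation}
Here $\Theta(t,\xi)\ge|\xi|$, and $f_x\ge0$ vanishes outside $W_{|x|+1}$ (everywhere, if $x$ is a leaf). So each coordinate of $u_i$ is nondecreasing before that window and after it. The two consequences below are proved in Appendix~\ref{app-hard}.

\begin{lemma}\label{le-sep}
Let $j$ be a node of a network for $\cS_K$.
\begin{enumerate}
\item[\textnormal{(i)}] If $|x|=k<K$ and $x_j$ is not a child of $x$, then $\int_{\Omega_k}|\phi_j+\gamma_x|\ge K^{-13}$.
\item[\textnormal{(ii)}] If $x_j\ne o$, then $\|\phi_j-\gamma_o\|_{L^1}\ge K^{-13}$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop-branch}
There is a constant $C_1\ge1$ with the following property for large $K$. Put $\theta_k=(C_1K)^{k-K}K^{-30}$. Call a vertex $x$ of depth $k$ \emph{resolved} if some node $i$ with $x_i=x$ has $\int_{J_k}|u_i|\le\theta_k$. Then every resolved vertex of depth $k<K$ has at least $n_{k+1}/2$ resolved children.
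\end{proposition}

\section{Applications}\label{sect-appl}

\subsection{Kuramoto oscillators}
Lift the phases in \eqref{kuramoto} to $\R$, and take $g_1=\sin(\psi-\phi)$ and $h=\omega(x)$ with $\omega$ bounded and measurable. Theorem~\ref{thA} applies to every DGM on a compact metric space. One example is the nowhere continuous DGM on $[0,1]$ that equals Lebesgue measure at irrational $x$ and $0$ at rational $x$. The upper bound in Theorem~\ref{thC} holds with $q=5/2$.

\subsection{Models from ecology, opinion dynamics and epidemiology}
We consider the models of \cite[Section~6]{KX22}, cut off as in Section~\ref{sect-overview}. The Lotka--Volterra and Hegselmann--Krause interactions are autonomous, so the upper bound again holds with $q=5/2$. The SEIRS model has $d=4$ and a transmission function that is merely continuous in time, which gives $q=17/10$. In each case the DGM and the initial data need only be bounded and measurable.

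\section{Discussion and outlooks}\label{sect-discussion}\label{sect-disc}

Our upper bounds are existence results. The networks are selected with knowledge of the exact characteristics, so we make no claim about the cost of finding them. The rate theorems measure only the error of the solution, while Theorem~\ref{thA} also gives convergence of the digraphs.

The lower bounds concern the worst case. They use a time-dependent $h$ and an interaction that is Lipschitz but not smooth. We do not determine the optimal rate for smooth coefficients, or for a particular model such as \eqref{kuramoto}. The proof of the lower bound in Theorem~\ref{thC} also relies on nonnegative weights with bounded row sums. It says nothing about signed schemes, such as the multilevel methods of \cite{HKN21}.

\section{Proofs of main results}\label{sect-proofs}

\subsection{Proof of Theorem~\ref{thA}}
\begin{proof}
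Define $\Gamma_x\in\mathcal C(\cT\times Y,\R^d)$ by $\Gamma_x(t,\varphi)=\gamma_{x,\varphi}(t)$. The map
\[
x\mapsto\bigl(x,\Gamma_x,(\nu_0)_x,\eta^1_x,\dots,\eta^r_x\bigr)
\]
is Borel, where measures carry the metric $\dBL$. Its range is totally bounded, by Proposition~\ref{prop-char}, the Arzel\`a--Ascoli theorem and weak compactness. Hence $X$ has a Borel partition into nonempty sets $A_1,\dots,A_m$ on which every component varies by at most $\ve$.

Pick $x_i\in A_i$, and put $a_i=(\nu_0)_{x_i}(Y)$ and $b_{\ell,i}=\eta^\ell_{x_i}(X)$. For $n$ large, rounding of masses gives points $\varphi_{ij}\in Y$ and $y^\ell_{ij}\in\{x_1,\dots,x_m\}$ such that
\begin{equation}\label{round}
\dBL\bigl((\nu^\ve_0)_{x_i},(\nu_0)_{x_i}\bigr)\le\ve,\qquad\sum_{i'}\bigl|\eta^{\ell,\ve}_{x_i}(A_{i'})-\eta^\ell_{x_i}(A_{i'})\bigr|\le\ve.
\end{equation}
Then $d_\infty(\eta^{\ell,\ve},\eta^\ell)\le C\ve$, and the row sums of the network are at most $M^2$.

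Let $F$ be bounded by $C$ and $C$-Lipschitz on the ball that contains the characteristics. By \eqref{round} and the choice of the partition, for $y\in A_{i'}$ we have
\begin{equation}\label{cell}
\int F\,\rd(\nu_t)_y=\int_YF(\Gamma_y(t,\varphi))\,\rd(\nu_0)_y(\varphi)=\frac{a_{i'}}n\sum_{j'}F\bigl(\Gamma_{x_{i'}}(t,\varphi_{i'j'})\bigr)+O(\ve).
\end{equation}
Take $F=g_\ell(t,\cdot,\Gamma_{x_i}(t,\varphi_{ij}))$, integrate against $\eta^\ell_{x_i}$, and use \eqref{round} again. This shows that every defect is $O(\ve)$ uniformly in time. By Proposition~\ref{prop-stab}, $|\phi_{ij}(t)-\Gamma_{x_i}(t,\varphi_{ij})|\le C\ve$. Now \eqref{cell} gives $d_\infty(\nu^\ve_t,\nu_t)\le C\ve$.
\end{proof}

\subsection{Proof of Theorem~\ref{thB}}
\begin{proof}
\noindent Step I. Upper bound. Let $0<\ve<1$. For each $z\in Z$, record the values $\gamma_z(k\ve)$, $0\le k\le T/\ve$, rounded down to the lattice $\ve\mathbb Z^d$. The first value has $C\ve^{-d}$ possibilities. Given its predecessor, each later value has at most $C$. The records therefore split $Z$ into at most $\re^{C/\ve}$ measurable cells $Z_i$, on each of which $\gamma_z$ varies by at most $C\ve$ in the supremum norm.

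Choose $z_i=(x_i,\varphi_i)\in Z_i$, and put
\[
w^\ell_{ij}=\kappa^\ell_{x_i}(Z_j),\qquad p_i(x)=(\nu_0)_x(\{\varphi\colon(x,\varphi)\in Z_i\}).
\]
All defects are $O(\ve)$, so $\|e_i\|_\infty\le C\ve$ by Proposition~\ref{prop-stab}. Hence $\sum_ip_i(x)\delta_{\phi_i(t)}$ is within $C\ve$ of $(\nu_t)_x$ for all $t$ and $x$. Take $\ve=C/\log N$ and add idle nodes if needed. For bounded $N$ the claim is trivial.

\smallskip\noindent Step II. Lower bound. Let $m=\lceil8\log(N+1)\rceil$. A Hamming ball of radius $m/4$ in $\{0,1\}^m$ has at most $2^m\re^{-m/8}$ points. So a greedy choice gives $X\subseteq\{0,1\}^m$ with $\#X>N$ and mutual distances at least $m/4$. Split $\cT$ into $m$ equal intervals $B_b$, and put
\[
\gamma_x=\frac{LT}{\pi m}\sum_bx_b\beta_{B_b}\be,\qquad h=\dot\gamma_x,\qquad g=0,\qquad\eta=0,\qquad(\nu_0)_x=\delta_0,
\]
with any $\mu_X$. Then $(\nu_t)_x=\delta_{\gamma_x(t)}$, and distinct curves $\gamma_x$ are at least $c/m$ apart in $L^1$. If a network has error below $\ve\le\frac12$, Lemma~\ref{le-pick} assigns to each $x$ a node within $C\ve$ of $\gamma_x$ in $L^1$. Two vertices must share a node, so $\ve\ge c/m$.
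\end{proof}

\subsection{Proof of Theorem~\ref{thC}}
\begin{proof}
Put $\Phi(K)=K^2\log K/(2q)$.

\smallskip\noindent Step I. Upper bound. We show that
\begin{equation}\label{upper}
\log N\ge\Phi(K)+CK\log K\quad\Longrightarrow\quad\bar E_N\le\re^{CK}K^{-K}.
\end{equation}
Let $\ve=K^{-K}$. We first choose $n_0=\lceil\ve^{-2d-4}\rceil$ \emph{roots} $z_i\in Z$ such that
\begin{equation}\label{roots}
\sup_{t\in\cT}\dBL\Bigl(\frac1{n_0}\sum_i\delta_{\gamma_{z_i}(t)},\bar\nu_t\Bigr)\le C\ve.
\end{equation}
To do so, sample them independently from $\rd(\nu_0)_x(\varphi)\,\rd\mu_X(x)$. Compare the masses that the two measures give to $C\ve^{-d}$ cubes of side $\ve$, at the $C/\ve$ times that are multiples of $\ve$. The expected sum of all the discrepancies is at most $C\ve^{-d-1}n_0^{-1/2}\le C\ve$. Since characteristics are Lipschitz in time, some sample satisfies \eqref{roots}.

Next we grow a tree of depth $K$ from each root. A node of depth $k<K$ receives new nodes as children, with the weights supplied by Proposition~\ref{prop-quad} for $b=b_k$, where
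\[
b_0=\lceil K^{2K/q}\rceil,\qquad b_k=\lceil K^{(K-k)/q}\rceil\quad(1\le k<K).
\]
Nodes of depth $K$ have no inputs. The total number $N'$ of nodes satisfies
\[
\log N'\le\log\bigl((K+1)n_0\bigr)+\sum_{k<K}\log b_k\le\Phi(K)+CK\log K.
\]

Let $\Lambda=2C_0K$ and $\|f\|_\Lambda=\int_0^T\re^{-\Lambda t}|f(t)|\,\rd t$. Taking the primitive of a function multiplies this norm by at most $1/\Lambda$. Let $U_k$ be the maximum of $\|e_i\|_\Lambda$ over the nodes of depth $k$. For $1\le k<K$, inequality \eqref{stab} gives
\[
U_k\le CK^{k-K}+\frac{U_k+U_{k+1}}{2K},\qquad\text{hence}\qquad U_k\le2CK^{k-K}+\frac{U_{k+1}}K.
\]
Since $U_K\le C$, it follows that $U_1\le CK^2\ve$.

The defect of a root is $C$-Lipschitz and vanishes at $t=0$. Therefore $\|D_i\|_\infty^2\le C\|D_i\|_{L^1}\le C\ve^2$. By \eqref{stab} and Gronwall's inequality, each root satisfies
\[
\|e_i\|_\infty\le C\bigl(\ve+\re^{\Lambda T}U_1\bigr)\le\re^{CK}\ve.
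\]
Finally, if $N\ge N'/\ve$, fill the network up to $N$ nodes with copies of the roots, distributed as evenly as possible. A copy has the same location, initial state and incoming weights as its original, and hence the same trajectory. The plain empirical measure of the enlarged network is within $CN'/N\le C\ve$ of that of the roots. Together with \eqref{roots}, this proves \eqref{upper} with $p_i=1/N$.

\smallskip\noindent Step II. Lower bound. Suppose that a network for $\cS_K$ has error at most $c\theta_0$, with $c$ small. By Lemma~\ref{le-pick}, some node satisfies $\|\phi_i-\gamma_o\|_{L^1}\le\theta_0$. By Lemma~\ref{le-sep}(ii) it is located at $o$, so $o$ is resolved. Proposition~\ref{prop-branch} now gives at least $\prod_{k=1}^K(n_k/2)$ resolved leaves, and each of them carries a different node. Since $n_k\ge2^{-d-1}K^{(K-k+1)/q}$, we obtain
\begin{equation}\label{lower}
\log N\le\Phi(K)-CK\quad\Longrightarrow\quad\bar E_N(\cS_K)\ge c\theta_0\ge\re^{-CK}K^{-K}.
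\end{equation}

\smallskip\noindent Step III. Proof of (i). Define the real number $K_*$ by $\Phi(K_*)=\log N$. Since $\Phi'(K)\ge K\log K/q$, each of \eqref{upper} and \eqref{lower} applies with an integer $K=K_*+O(1)$. Hence $\log(1/\bar E_N)=K_*\log K_*+O(K_*)$. Moreover $\log K_*\sim\frac12\log\log N$, so
\[
(K_*\log K_*)^2=2q\log N\log K_*\sim q\log N\log\log N.
\]

\smallskip\noindent Step IV. Proof of (ii). Let $K_1$ be large and $K_{m+1}=K_m^{K_m}$. We combine the trees of the systems $\cS_{K_m}$, $m\ge1$, as follows.
\begin{enumerate}
\item[$\bullet$] Define $\Theta$ with the sum of the functions $G$ of all the trees. The annuli in Lemma~\ref{le-code}(iii) are disjoint for different $m$. So Lemma~\ref{le-code}(ii) still holds for each tree with the summed $G$.
\item[$\bullet$] In the $m$-th tree, add the constant $(-1)^{|x|}s_m$ to $\gamma_x$, where $s_m=2^{-m}R\,\be$. Take $(\nu_0)_x$ to be the Dirac mass at this constant.
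\item[$\bullet$] Give each leaf $x$ a twin $x'$, with $\gamma_{x'}=-\gamma_x$, $(\nu_0)_{x'}=\delta_{\gamma_{x'}(0)}$, $\eta^1_x=\delta_{x'}$, $\eta^1_{x'}=\delta_x$ and $f_x=f_{x'}=0$.
\item[$\bullet$] Place the $m$-th tree and its twins in $(2^{-m},2^{1-m})$. Add the vertex $0$, with $\gamma_0=0$, $f_0=0$, and $\eta^1_0$ and $(\nu_0)_0$ Dirac masses at $0$. Put $\mu_X=\sum_m2^{-m}\delta_{o_m}$, where $o_m$ is the $m$-th root.
\end{enumerate}
Define $g$, $h$ and the remaining $f_x$ by the formulas of Section~\ref{subsect-hard}. The result is a system with compact $X$ and continuous data. Its characteristics are the curves $\gamma_x$, and \eqref{dev} holds.

Fix a large $m$ and put $K=K_m$. We check that Lemma~\ref{le-sep} holds for the $m$-th tree and all nodes $j$. We use \eqref{bump} and \eqref{mimic} from Appendix~\ref{app-hard}, which are not affected by added constants. The \emph{target} is $-\gamma_x$ in part (i) and $\gamma_{o_m}$ in part (ii).

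If $x_j$ lies in the $m$-th tree, the proof is unchanged. Let $x_j$ be a twin in this tree. In part (i), the bumps of $\gamma_{x_j}+\gamma_x$ in $W_0$ cancel only if $k\equiv K\pmod2$. Then $K\ne k+1$, and the bumps in $W_K$ remain. In part (ii), the bumps in $W_1$ remain. So \eqref{mimic} applies.

If $x_j$ belongs to a later tree or equals $0$, the first coordinate of $\phi_j$ is nondecreasing up to an error $CK_{m+1}^{-5}=o(\rho^2)$. The target has a bump of height $\rho^2$ in $W_0$, so \eqref{bump} gives the claim.

If $x_j$ belongs to an earlier tree, with parameter $K'$, take a label block $B'$ on which the root of that tree has a bump. By \eqref{mimic}, $\phi_j$ is at distance at least $(K')^{-13}$ from every constant in $L^1(B')$. The target is within $CK^{-5}$ of a constant, and $B'\setminus\Omega_k$ has length at most $3\tau$. So the integral in question is at least $(K')^{-13}-C/K\ge K^{-13}$.

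Thus Lemma~\ref{le-sep} holds, and with it Proposition~\ref{prop-branch}, whose proof does not otherwise involve vertices other than $x$ and its children.

It remains to resolve $o_m$. Suppose that a network has error at most $\ve=c2^{-m}\theta_0$, and note that $\ve=o(8^{-m})$. Let $\Delta_i(t)=\dist(\phi_i(t),\supp\bar\nu_t)$ and $\varrho=2^{-m}R/10$. Testing with a truncated distance function gives $\sum_ip_i\int_0^T\Delta_i\le C\ve$. Testing at $t=0$ with a tent function shows that the nodes with $|\varphi_i-s_m|\le\varrho$ have total weight at least $2^{-m}-C2^m\ve\ge2^{-m-1}$. So one of them has $\int_0^T\Delta_i\le C2^m\ve$.

As long as $|\phi_i-s_m|\le2\varrho$, we have $\Delta_i=|\phi_i-\gamma_{o_m}|$. Since $\phi_i$ has bounded speed, leaving this ball would add at least $c\varrho^2$ to the integral, which is impossible. Hence $\|\phi_i-\gamma_{o_m}\|_{L^1}\le C2^m\ve\le\theta_0$. As in Step II, we obtain \eqref{lower} for our single system and $K=K_m$, since $2^{-m}\ge1/K$. Take $N=\lfloor\re^{\Phi(K_m)-CK_m}\rfloor$ and conclude as in Step III.

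If $\sigma=1$, then $G=0$ throughout, which proves the last assertion of the theorem.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{AGL26} O.~Amran, T.~Gilat and R.~Levie. A graphop analysis of graph neural networks on sparse graphs: generalization and universal approximation. arXiv:2602.08785.
\bibitem{D79} R.~L. Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.} 13 (1979), 115--123.
\bibitem{GK22} M.~A. Gkogkas and C.~Kuehn. Graphop mean-field limits for Kuramoto-type models. \emph{SIAM J. Appl. Dyn. Syst.} 21 (2022), 248--283.
\bibitem{GR22} J.~Greb\'ik and I.~Rocha. Fractional isomorphism of graphons. \emph{Combinatorica} 42 (2022), 365--404.
\bibitem{HOL22} S.~Hayakawa, H.~Oberhauser and T.~Lyons. Positively weighted kernel quadrature via subsampling. \emph{Adv. Neural Inf. Process. Syst.} 35 (2022).
\bibitem{HKN21} M.~Hutzenthaler, T.~Kruse and T.~A. Nguyen. Multilevel Picard approximations for McKean--Vlasov stochastic differential equations. arXiv:2103.10870.
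\bibitem{JPS25} P.-E. Jabin, D.~Poyato and J.~Soler. Mean-field limit of non-exchangeable systems. \emph{Comm. Pure Appl. Math.} 78 (2025), 651--741.
\bibitem{KM18} D.~Kaliuzhnyi-Verbovetskyi and G.~S. Medvedev. The mean field equation for the Kuramoto model on graph sequences with non-Lipschitz limit. \emph{SIAM J. Math. Anal.} 50 (2018), 2441--2465.
\bibitem{K77} B.~S. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 41 (1977), 334--351.
\bibitem{KT59} A.~N. Kolmogorov and V.~M. Tikhomirov. $\ve$-entropy and $\ve$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk} 14 (1959), 3--86.
\bibitem{KP26} C.~Kuehn and C.~Pulido. Mean-field limits for stochastic interacting particles via digraph measures. \emph{J. Differential Equations} 456 (2026), 114054.
\bibitem{KX22} C.~Kuehn and C.~Xu. Vlasov equations on digraph measures. \emph{J. Differential Equations} 339 (2022), 261--349. Numbering follows arXiv:2107.08419.
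\bibitem{KX25} C.~Kuehn and C.~Xu. Vlasov equations on directed hypergraph measures. \emph{Partial Differ. Equ. Appl.} 6 (2025).
\bibitem{M26} G.~S. Medvedev. Interacting dynamical systems on networks and fractals: discrete and continuous models, mean-field limit, and convergence rates. arXiv:2601.23175.
\bibitem{MLVW15} V.~Mirrokni, R.~Paes Leme, A.~Vladu and S.~C.-W. Wong. Tight bounds for approximate Carath\'eodory and beyond. arXiv:1512.08602.
\bibitem{N84} H.~Neunzert. An introduction to the nonlinear Boltzmann--Vlasov equation. In \emph{Kinetic Theories and the Boltzmann Equation}, Lecture Notes in Math. 1048, Springer, 1984.
\bibitem{PT22} T.~Paul and E.~Tr\'elat. Mean field, hydrodynamic and graph limits for deterministic interacting particle systems: a survey with quantitative estimates. arXiv:2209.08832.
\bibitem{RR22} V.~Reis and T.~Rothvoss. Approximate Carath\'eodory bounds via discrepancy theory. arXiv:2207.03614.
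\bibitem{YLLW26} H.~Yang, X.~Liu, Y.~Lv and W.~Wang. Mean-field limit and long time stability of stochastic Stein interacting particle systems on digraph measures. arXiv:2612.08490.
\bibitem{Z24} D.~Zhou. Coupling and tensorization of kinetic theory and graph theory. arXiv:2412.14512.
\end{thebibliography}

\appendix

\section{Proofs of Lemmas~\ref{le-sparse}--\ref{le-pick}}\label{app-prelim}

\begin{proof}[Proof of Lemma~\ref{le-sparse}]
We may assume that $b\ge32$, and that the point is a convex combination $\sum_{i=1}^nw_iF_i$ with all $w_i>0$ and $n>b$. It suffices to remove at least $n/8$ terms while moving the point by at most $C_sAn^{-s-1/2}$. Indeed, we can repeat this until at most $b$ terms remain, and the errors are dominated by a geometric series.

Let $m=\lfloor n/16\rfloor$, and let $\Pi$ be the orthogonal projection onto the subspace given for $m$. The set $S=\{i\colon w_i\le2/n\}$ has at least $n/2$ elements. For $v\in\R^S$, put $\Psi v=\sum_{i\in S}v_iw_i(1-\Pi)F_i$. The squared Hilbert--Schmidt norm of $\Psi$ is at most $4A^2m^{-2s}/n$.

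Let $H\subseteq\R^S$ consist of the vectors $v$ that are orthogonal to the top $m$ right singular vectors of $\Psi$ and satisfy $\sum v_iw_i=0$ and $\Pi\sum v_iw_iF_i=0$. Then $\dim H\ge n/2-2m-1\ge n/4$. An extreme point $v$ of $H\cap[-1,1]^S$ has at least $\dim H$ coordinates equal to $\pm1$. After changing its sign if necessary, at least $n/8$ of them equal $-1$.

Replace $w_i$ by $w_i(1+v_i)$ for $i\in S$. This gives a convex combination with at most $7n/8$ terms. The point moves by $\Psi v$, and
\[
\|\Psi v\|^2\le\frac{4A^2m^{-2s}}{nm}\,|v|^2\le4A^2m^{-2s-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le-matrix}]
Let the entries of $P$ be independent and uniform on $\{0,1\}$, and fix a unit vector $v$. Each entry of $Pv$ has the form $\frac12(\sum_iv_i+S)$, where $S=\sum_i\pm v_i$ has independent uniform signs. The Paley--Zygmund inequality gives $|S|\ge\frac12$ with probability at least $3/16$. By symmetry of $S$, the entry has modulus at least $\frac14$ with probability at least $3/32$. By Hoeffding's inequality, $\frac1m|Pv|_1\ge1/64$ except with probability $\re^{-m/512}$.

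For $m\ge Cn\log(2n)$, some $P$ therefore satisfies this bound on a whole $1/(128\sqrt n)$-net of the unit sphere, of size at most $(384\sqrt n)^n$. Since $\frac1m|Pv|_1\le\sqrt n\,|v|$ for all $v$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le-pick}]
Testing with $1$ gives $\sum_ip_i\ge\frac12$. Testing with a truncation of $|\cdot-\gamma(t)|$ gives $\sum_ip_i|\phi_i(t)-\gamma(t)|\le C'\ve$. Integrate in time.
\end{proof}

\section{Proofs of Propositions~\ref{prop-char} and~\ref{prop-stab}}\label{app-VE}

\begin{proof}[Proof of Proposition~\ref{prop-char}]
For $\Lambda>L(1+2M^2)$, the right side of \eqref{char} is a contraction on bounded measurable functions in the norm $\sup_{t,z}\re^{-\Lambda t}|\gamma_z(t)|$. Gronwall's inequality bounds the fixed point, and then \eqref{char} bounds its speed. Characteristics with the same $x$ solve the same Lipschitz ODE, which gives the Lipschitz dependence on $\varphi$.

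The push-forwards solve \eqref{VE} by construction. Conversely, the flow of any solution of \eqref{VE} is a bounded measurable solution of \eqref{char}, which gives uniqueness. The bounds for \eqref{network} follow in the same way from the bound on the row sums.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-stab}]
Subtract \eqref{char} from the integrated form of \eqref{network}. Insert the terms $w^\ell_{ij}g_\ell(s,\gamma_{z_j},\gamma_{z_i})$ and use the Lipschitz bounds. This gives \eqref{stab}. Apply Gronwall's inequality to $\max_ie_i$ for the second claim.
\end{proof}

\section{Proof of Proposition~\ref{prop-quad}}\label{app-quad}
\begin{proof}
For $1\le\ell\le r$ and $z'\in Z$, put
\[
f_{\ell,z'}(s)=g_\ell(s,\gamma_{z'}(s),\gamma_{z_i}(s)),\qquad F_{\ell,z'}(t)=\int_0^tf_{\ell,z'}(s)\,\rd s.
\]
Let $\varsigma=q-\frac32$. We claim that for each $m\in\N$, all the $f_{\ell,z'}$ are uniformly within $Cm^{-\varsigma}$ of one space of dimension at most $Cm$.

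If $\varsigma=\sigma$, these functions are $\sigma$-H\"older, and step functions on $m$ equal intervals suffice. Otherwise, let $\delta=m^{-1/(d+1)}$. Split $\cT$ into at most $C/\delta$ intervals $I$ of length at most $\delta$. Take a $\delta$-net, with at most $C\delta^{-d}$ points $\psi$, of the ball that contains the characteristics. On each $I$, the curve $\gamma_{z'}$ stays within $C\delta$ of a single point of the net. So the span of the functions $\mathbf 1_I(s)g_\ell(s,\psi,\gamma_{z_i}(s))$ suffices. This proves the claim.

The primitive of the approximation error is $Cm^{-\varsigma}$-Lipschitz. It is therefore within $Cm^{-1-\varsigma}$ of a step function on $m$ equal intervals. Hence all the $F_{\ell,z'}$ are within $Cm^{-1-\varsigma}$ of one subspace of $L^2(\cT,\R^d)$ of dimension at most $Cm$. After adjusting constants, Lemma~\ref{le-sparse} applies with $s=1+\varsigma=q-\frac12$.

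Let $\bar m=\sum_\ell\kappa^\ell_{x_i}(Z)\le M^2$. If $\bar m=0$, there is nothing to prove. Otherwise, apply the lemma to the barycentre $\bar m^{-1}\sum_\ell\int F_{\ell,z'}\,\rd\kappa^\ell_{x_i}(z')$, and multiply the resulting weights by $\bar m$.
\end{proof}

\section{Proof of Lemma~\ref{le-code}}\label{app-code}
\begin{proof}
For an interval $B$ of length $\zeta$, put $\chi_B=\frac\zeta4(\beta_B^2-\frac34\beta_B)$. Direct computation gives
\begin{equation}\label{test}
|\dot\chi_B|\le1,\qquad\int\chi_B=0,\qquad\int\chi_B\beta_B=\frac{\zeta^2}{128}.
\end{equation}
For large $K$ and any $n'\le K^K$, Lemma~\ref{le-matrix} supplies a matrix of size $K^2n'\times n'$.

\smallskip\noindent\emph{The case $\sigma=1$.} Here $q=5/2$. Take such a matrix $P$ with $n'=n$. Split $I$ into $K^2n$ equal blocks $B_b$, of length $\zeta\asymp K^{-3}/n$. Put $G=0$ and $\xi_y=K^{-2}\zeta\sum_bP_{by}\beta_{B_b}\be$. Then (i) holds. Let $\chi=\sum_b\pm\chi_{B_b}$, with the signs of the numbers $(Pv)_b$. By \eqref{test}, the left side of (ii) equals
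\[
\frac{K^{-2}\zeta^3}{128}|Pv|_1\ge cK^{-9}n^{-2}|v|\ge cK^{-9}n^{-5/2}|v|_1.
\]

\smallskip\noindent\emph{The case $\sigma<1$.} Index the curves by $y=(s,s')$, where $s\in\{1,\dots,p\}^d$ and $s'\in\{1,\dots,p\}$. Take matrices $P$ with $n'=p$ and $Q$ with $n'=p^d$. Split the middle third of $I$ into $K^2p$ equal \emph{slow blocks}, of length $\asymp K^{-3}/p$. Split the middle third of the $b$-th slow block into $K^2p^d$ equal \emph{fast blocks} $B_{bb'}$, of length $\zeta\asymp K^{-5}/n$.

Let $\delta=K^{-5}/p$ and $c_s=3\delta s$. The points $\pm c_s$ are at least $3\delta$ from each other and from $0$, and $|c_s|\le CK^{-5}$. On the middle third of the $b$-th slow block, put
\[
\xi_y=c_s+\delta(1-P_{bs'})\be.
\]
Extend $\xi_y$ to a $C^1$ curve supported in $I$. It has to move by at most $\delta$ between slow blocks, and by at most $CK^{-5}$ in the outer thirds of $I$. So speed $CK^{-2}$ suffices. With $\alpha=K^{-1}\min\{\delta,\zeta^\sigma\}$, define
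\[
G(t,\xi)=\alpha\sum_{b,b',s}Q_{b's}\,\beta_{B_{bb'}}(t)\Bigl(1-\frac{\dist(\xi,\{c_s,-c_s\})}\delta\Bigr)_+.
\]
The terms have essentially disjoint supports. Hence the Lipschitz constant of $G$ in $\xi$ is at most $\alpha/\delta\le1/K$, and its $\sigma$-H\"older constant in $t$ is at most $C\alpha\zeta^{-\sigma}\le C/K$. This gives (i). Property (iii) holds for any $\chi$ supported in the fast blocks.

On $B_{bb'}$ the curve $\xi_y$ is constant, and $G(t,\xi_y)=\alpha P_{bs'}Q_{b's}\beta_{B_{bb'}}(t)$. Let $\chi=\sum_{b,b'}\pm\chi_{B_{bb'}}$ with suitable signs. By \eqref{test}, the left side of (ii) equals
\[
\frac{\alpha\zeta^2}{128}\sum_{b,b'}\Bigl|\sum_sQ_{b's}V_{bs}\Bigr|,\qquad\text{where }V_{bs}=\sum_{s'}P_{bs'}v_{(s,s')}.
\]
Apply Lemma~\ref{le-matrix} to $Q$, then Minkowski's inequality, then Lemma~\ref{le-matrix} to $P$. This shows that the average of the $K^4n$ terms is at least
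\[
\frac c{K^2p}\sum_b\Bigl(\sum_sV_{bs}^2\Bigr)^{1/2}\ge c\Bigl(\sum_s\Bigl(\frac1{K^2p}\sum_b|V_{bs}|\Bigr)^2\Bigr)^{1/2}\ge c'|v|\ge c'n^{-1/2}|v|_1.
\]
Finally, $\alpha\ge cK^{-6}n^{-(q-3/2)}$ and $\zeta^2K^4n\ge cK^{-6}/n$. So the left side of (ii) is at least $cK^{-12}n^{-q}|v|_1$, which proves (ii) for large $K$.
\end{proof}

\section{Proofs of Lemma~\ref{le-sep} and Proposition~\ref{prop-branch}}\label{app-hard}

\begin{proof}[Proof of Lemma~\ref{le-sep}]
If $F$ is nondecreasing on an interval $B$ of length $\rho$ and $a\in\R$, then
\begin{equation}\label{bump}
\int_B|F+a\beta_B|\ge\frac{|a|\rho}{2\pi}.
\end{equation}
To see this for $a>0$, subtract the integral of $F+a\beta_B$ over the first quarter of $B$ from that over the second. For $a<0$, subtract the integral over the third quarter from that over the fourth.

Let $B$ be a label block. There $0\le f_{x_j}\le C\rho^2$. By \eqref{dev}, the first coordinate of $u_j$ is thus nondecreasing on $B$ up to an error $C\rho^3$. Suppose that $\gamma_{x_j}-\gamma=a\rho^2\beta_B\be$ on $B$, for some curve $\gamma$ and some integer $a\ne0$. Then \eqref{bump} gives
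\begin{equation}\label{mimic}
\int_B|\phi_j-\gamma|\ge\frac{\rho^3}{2\pi}-C\rho^4\ge K^{-13}.
\end{equation}
Part (ii) follows by taking $\gamma=\gamma_o$ and a block in $W_1$ on which the label of $x_j|1$ is nonzero.

For (i), put $y=x_j$. On each label block, $\gamma_y+\gamma_x$ is an integer multiple of $\rho^2\beta_B\be$. By \eqref{mimic} we are done unless it vanishes on all label blocks outside $W_{k+1}$. Suppose that it does. Vanishing in $W_0$ forces $|y|\equiv k+1\pmod2$. Vanishing in $W_k$ forces $|y|\ge k$ and $y|k=x$, because labels are distinct and nonzero. If $|y|\ge k+2$, the label of $y|(k+2)$ would remain in $W_{k+2}$. Hence $y$ is a child of $x$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-branch}]
If every coordinate of a curve $u$ is nondecreasing on $[a-\tau,b+\tau]$, then
\begin{equation}\label{mono}
\sup_{[a,b]}|u|\le\frac C\tau\int_{[a-\tau,a]\cup[b,b+\tau]}|u|.
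\end{equation}
Let $x$ be a resolved vertex of depth $k<K$. Let $i$ be a node at $x$ with $\int_{J_k}|u_i|\le\theta$, where $\theta=\theta_k$. Put $n=n_{k+1}$ and $W=W_{k+1}$. Let $\mathcal C$ be the set of nodes located at children of $x$.

\smallskip\noindent Step I. The inputs of $i$ are accurate on average. Apply \eqref{mono} to $u_i$ on the two components of $\Omega_k$. This gives $\sup_{\Omega_k}|u_i|\le CK\theta$. Now integrate \eqref{dev} over these components, where $f_x=0$. We obtain $\sum_jw_{ij}\int_{\Omega_k}|\phi_j+\phi_i|\le CK\theta$. Since the row sums are bounded,
\begin{equation}\label{inputs}
\sum_jw_{ij}\int_{\Omega_k}|\phi_j+\gamma_x|\le CK\theta.
\end{equation}
By Lemma~\ref{le-sep}(i), it follows that
\begin{equation}\label{foreign}
\sum_{j\notin\mathcal C}w_{ij}\le CK^{14}\theta.
\end{equation}
For $j\in\mathcal C$ we have $\phi_j+\gamma_x=u_j$ on $\Omega_k$. The coordinates of $u_j$ are nondecreasing on the $2\tau$-neighbourhood of $W$. Applying \eqref{mono} on the $\tau$-neighbourhood of $W$ gives $\int_{J_{k+1}}|u_j|\le C\int_{\Omega_k}|u_j|$. So \eqref{inputs} yields a constant $C_2\ge1$, independent of $C_1$, with
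\begin{equation}\label{children}
\sum_{j\in\mathcal C}w_{ij}\int_{J_{k+1}}|u_j|\le C_2K\theta.
\end{equation}

\smallskip\noindent Step II. The weights of $i$ are nearly uniform on the children. For a child $y$ of $x$, put
\[
v_y=\sum_{j\colon x_j=y}w_{ij}-\frac1n.
\]
If $x_j=y$, then $\phi_j+\phi_i=\pm\xi_y+u_j+u_i$. The function $\Theta$ is even and $2$-Lipschitz in $\xi$, and all trajectories are bounded. Hence \eqref{dev}, \eqref{foreign} and \eqref{children} show that on $W$,
\[
\dot u_i\cdot\be=\lambda\sum_yv_y\,\Theta(t,\xi_y(t))+\mathcal R(t),\qquad\int_W|\mathcal R|\le CK^{14}\theta.
\]
Multiply by the function $\chi$ of Lemma~\ref{le-code}(ii) and integrate. Integration by parts gives $|\int\chi\,\dot u_i|=|\int\dot\chi\,u_i|\le\theta$. Therefore
\[
|v|_1\le CK^{27}n^q\theta\le CK^{-3}\le\tfrac14,
\]
where we used $n^q\le K^{K-k}$ and $\theta\le K^{k-K-30}$.

\smallskip\noindent Step III. Counting. Choose $C_1=4C_2$, so that $\theta_{k+1}=4C_2K\theta$. Let $\mathcal U$ be the set of unresolved children of $x$. By \eqref{children}, the nodes located in $\mathcal U$ carry total weight at most $\frac14$ in row $i$. Hence $\#\mathcal U/n\le\frac14+|v|_1\le\frac12$.
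\end{proof}

\end{document}
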